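\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\IR{\mathbb{R}}
\def\IC{\mathbb{C}}
\def\IN{\mathbb{N}}
\def\H{\mathcal{H}}
\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\lra{\longrightarrow}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\pair}[1]{\langle#1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{corollary}[example]{Corollary}

\begin{document}

\title{Operator cores and domination of semigroups}
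\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an operator core passes from the generator of a positive semigroup on $L^p$, $1<p<\infty$, to the generators of all semigroups it dominates. For a core that is an ideal, this happens if and only if its nonnegative elements are dense among the nonnegative elements of the domain. Neither symmetry nor locality is assumed. Applied to square roots, the result gives the theorem of Lenz, Schmidt and Wirth on form cores. Essential self-adjointness alone does not pass to dominated operators: we construct a graph and a surface on which it holds for the Laplacian and fails for a magnetic Laplacian.
\end{abstract}

\maketitle

\section*{Introduction}

A Laplace-type operator is usually given on a space of test functions, and one would like to know that this information determines it. There are two standard ways to make this precise. One can ask that the test functions be dense in the form domain, or that they be dense in the operator domain. The second property is the stronger one. For symmetric operators it amounts to essential self-adjointness.

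Operators on bundles and operators with magnetic or electric potential are often dominated by a scalar operator, in the sense that $\abs{e^{-tA}\xi}\leq e^{-tB}\abs{\xi}$. This notion goes back to Kato's inequality \cite{Kat72} and was developed in \cite{HSU77,Sim79,Ouh96,MVV05,LSW20}. Lenz, Schmidt and Wirth \cite[Theorem 2.3]{LSW21} proved that for self-adjoint $A$ and $B$ a form core of $B$ which is an ideal gives rise to a form core of $A$; see \cite{Wir17} for a further application. They point out that their method does not reach essential self-adjointness.

The results on operator cores that we know of concern concrete operators and rest on local regularity; see \cite{Kat72,LeS81} for Euclidean space and \cite{Sch20} for graphs. On manifolds, Braverman, Milatovic and Shubin \cite{BMS02} derive essential self-adjointness from the so-called $L^2$-positivity preserving property, which has since been established for complete manifolds and for certain Dirichlet spaces \cite{PVV24,GPSV24}. For incomplete manifolds the present state is laid out by Bisterzo, Lincastri and Veronelli \cite[Theorem 1.1]{BLV26}. Positivity preservation implies essential self-adjointness of $\Delta+V$ for all $0\leq V\in L^2_\loc$, and hence of $\Delta$. They obtain a converse under an additional density assumption on nonnegative test functions.

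In this article we settle the abstract question. Call a subspace of $D(B)$ a \emph{positive core} if its nonnegative elements are dense among the nonnegative elements of $D(B)$. Our main result (Theorem \ref{main}) says that a positive core for $B$ yields a core for every $A$ dominated by $B$, and that for ideals this condition is also necessary. It holds for arbitrary strongly continuous semigroups over $L^p$, $1<p<\infty$. The main tool is a Lewy--Stampacchia inequality for dominated semigroups (Lemma \ref{obstacle}), which takes the place of cut-off functions and elliptic regularity.

In the self-adjoint case, form cores and operator cores are the cases $s=\frac12$ and $s=1$ of cores for the powers $B^s$. For cores that are ideals we decide the question for every exponent (Corollary \ref{powers}, Theorems \ref{triangles} and \ref{highpowers}):
\begin{itemize}
\item For $0<s\leq\frac12$, a core for $B^s$ yields a core for $A^s$. This is the range of \cite{LSW21}.
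\item For $\frac12<s\leq1$, a positive core for $B^s$ yields a core for $A^s$, but a core need not.
\item For $s>1$, even a positive core for $B^s$ need not yield a core for $A^s$.
\end{itemize}
In particular, essential self-adjointness is not stable under domination.

For manifolds of dimension at least two we show that positivity preservation is \emph{equivalent} to essential self-adjointness of all $\Delta+V$ with smooth $V\geq0$, and also to that of all smooth magnetic Laplacians (Theorem \ref{manifolds}). It is strictly stronger than essential self-adjointness of $\Delta$ (Theorem \ref{surface}). Thus, of the two implications quoted above, the first can be reversed and the second cannot.

Section \ref{background} fixes the setting, and Section \ref{criterion} contains the main theorem. Manifolds are treated in Section \ref{mfld} and graphs in Section \ref{graphs}.

\section{Moduli, cores and domination of semigroups}\label{background}

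This section introduces the objects that enter the main theorem. For the semigroup theory used without comment we refer to \cite{EN00}.

Fix a measure space $(X,\mathcal B,\mu)$ and exponents $1<p,q<\infty$ with $1/p+1/q=1$. We write $L^p=L^p(X,\mu)$ and $\pair{h,f}=\int hf\,d\mu$ for $h\in L^q$, $f\in L^p$. If $D$ is a space of functions, $D_+$ is the cone of its nonnegative elements.

\begin{definition}[Modulus]
Let $\H$ be a reflexive complex Banach space. A map $\abs\cdot\colon\H\lra L^p_+$ is a \emph{modulus} if the following hold for all $\xi,\eta\in\H$.
\begin{itemize}
\item[(M1)] $\norm\xi=\norm{\abs\xi}_p$, $\abs{\xi+\eta}\leq\abs\xi+\abs\eta$, and $\abs{c\xi}=\abs c\abs\xi$ for $c\in\IC$.
\item[(M2)] For each $v\in L^p_+$ there is a map $P_v\colon\H\lra\H$ with
\[
\abs{P_v\xi}\leq v,\qquad \abs{\xi-P_v\xi}=(\abs\xi-v)^+,\qquad \abs{P_v\xi-P_v\eta}\leq\abs{\xi-\eta}.
\]
\end{itemize}
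\end{definition}

By (M1), the set $\{(\xi,f):\abs\xi\leq f\}$ is a closed convex cone in $\H\times L^p$. In particular, it is weakly closed.

\begin{example}[Bundles]
The pointwise norm is a modulus on $L^p(X,\mu;H)$ for a Hilbert space $H$, and on the $L^p$-sections of a Hermitian bundle over a Lindel\"of space. Here $P_v\xi(x)$ is the point nearest to $\xi(x)$ in the closed ball of radius $v(x)$ about $0$.
\end{example}

The setting of \cite{LSW21} is covered as well.

\begin{example}[Absolute pairings]
Let $p=2$ and let $\H$ be a Hilbert space. An \emph{absolute pairing} \cite{HSU77} is a map $\abs\cdot\colon\H\lra L^2_+$ with two properties. First, $\abs{\pair{\xi,\eta}_\H}\leq\pair{\abs\xi,\abs\eta}$, with equality for $\xi=\eta$. Second, for all $\xi\in\H$ and $f\in L^2_+$ there is a $\zeta$ with $\abs\zeta=f$ that is \emph{paired} with $\xi$, that is, $\pair{\xi,\zeta}_\H=\pair{\abs\xi,f}$.

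Every absolute pairing is a modulus. Indeed, $\pair{\abs\xi,f}=\max_{\abs\zeta=f}\abs{\pair{\xi,\zeta}_\H}$ is a seminorm in $\xi$ for each $f\in L^2_+$, which gives (M1).

For measurable $v\colon X\lra[0,\infty]$ let $P_v$ be the metric projection onto the closed convex set $K_v=\{\zeta:\abs\zeta\leq v\}$. All $\zeta\in K_v$ satisfy $\abs{\xi-\zeta}\geq(\abs\xi-v)^+$. If $\zeta$ is paired with $\xi$ and $\abs\zeta=\abs\xi\wedge v$, then expanding the square shows that both sides have the same norm. Hence this $\zeta$ is $P_v\xi$, and $\abs{\xi-P_v\xi}=(\abs\xi-v)^+$.

For $v=\infty\cdot1_Y$ the set $K_v$ is a subspace, so we obtain a linear projection $Q_Y$ with $\abs{Q_Y\xi}=1_Y\abs\xi$. For general $v$ we have $Q_YP_v\xi\in K_v$ and $\abs{Q_Y\xi-Q_YP_v\xi}=(\abs{Q_Y\xi}-v)^+$, so $Q_YP_v=P_vQ_Y$. As metric projections are nonexpansive,
\[
\norm{1_Y\abs{P_v\xi-P_v\eta}}_2\leq\norm{1_Y\abs{\xi-\eta}}_2
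\]
for all measurable $Y$. This proves (M2).
\end{example}

We call $A$ the \emph{generator} of the strongly continuous semigroup $(e^{-tA})$. From now on $B$ is the generator of a positive semigroup on $L^p$. A generator $A$ on a space $\H$ with modulus is \emph{dominated} by $B$ if
\[
\abs{e^{-tA}\xi}\leq e^{-tB}\abs\xi\qquad(\xi\in\H,\ t\geq0).
\]
For self-adjoint operators and absolute pairings this is equivalent to domination of the associated forms \cite{LSW20}.

Adding the same constant to $A$ and $B$ affects neither domination nor cores. We therefore always assume
\[
\norm{e^{-tB}}\leq c_0e^{-t}\qquad(t\geq0).
\]
Then $A$ and $B$ are invertible, and we equip $D(A)$ and $D(B)$ with the norms $\norm{A\,\cdot}$ and $\norm{B\,\cdot}$. A \emph{core} is a dense subspace.

Domination is preserved when both semigroups are integrated against a finite positive measure. This gives $\abs{(A+\lambda)^{-1}\xi}\leq(B+\lambda)^{-1}\abs\xi$ for $\lambda\geq0$. By the subordination formula \cite[Section IX.11]{Yos80} it also shows that $A^s$ is dominated by $B^s$ for $0<s\leq1$.

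\begin{definition}[Ideal, positive core]
A subspace $D$ of $D(B)$ is an \emph{ideal} if $f\in D$, $g\in D(B)$ and $\abs g\leq\abs f$ imply $g\in D$. It is a \emph{positive core} if $D_+$ is dense in $D(B)_+$. For any subspace $D\subset D(B)$ we put
\[
D(A;D_+)=\{\xi\in D(A):\abs\xi\leq v\text{ for some }v\in D_+\}.
\]
\end{definition}

A positive core is a core, since $B^{-1}L^p_+$ spans $D(B)$. In typical cases $D$ is a space of test functions, and $D(A;D_+)$ consists of the bounded, compactly supported elements of $D(A)$.

\section{A criterion for operator cores}\label{criterion}

Here we characterize the ideals that yield cores for all dominated generators. The proof is prepared by three lemmas.

The first lemma produces elements of $D(A)$ below a given function. For scalar obstacle problems, estimates of this type are due to Lewy and Stampacchia \cite{LS69} (see \cite{GM15} for an abstract version), and penalization is a classical way to prove them. Obstacle decompositions for semigroups that are not positive have recently been used for Riesz transforms in \cite{Ouh26}.

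\begin{lemma}\label{obstacle}
Let $A$ be dominated by $B$. For all $v\in D(B)_+$ and $\eta\in\H$ there is a $\xi\in D(A)$ with
\[
\abs\xi\leq v\qquad\text{and}\qquad\abs{A\xi-\eta}\leq(\abs\eta-Bv)^+.
\]
If $\H=L^p$, the semigroup $(e^{-tA})$ is positive and $\eta\geq0$, then one can take $\xi\geq0$.
\end{lemma}

\begin{proof}
Put $g=(\abs\eta-Bv)^+$. For $\lambda>0$ let $F(\xi)=(A+\lambda)^{-1}(\eta+\lambda P_v\xi)$. By domination and (M2),
\[
\abs{F^k(\xi)-F^k(\xi')}\leq\lambda^k(B+\lambda)^{-k}\abs{\xi-\xi'},
\]
and $\norm{\lambda^k(B+\lambda)^{-k}}\leq c_0\lambda^k(\lambda+1)^{-k}$. So some iterate of $F$ is a strict contraction, and $F$ has a fixed point $\xi_\lambda\in D(A)$. It satisfies
\[
\abs{\xi_\lambda}\leq(B+\lambda)^{-1}(\abs\eta+\lambda v)=v+(B+\lambda)^{-1}(\abs\eta-Bv)\leq v+(B+\lambda)^{-1}g.
\]
Since $A\xi_\lambda-\eta=-\lambda(\xi_\lambda-P_v\xi_\lambda)$, it follows that
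\[
\abs{A\xi_\lambda-\eta}=\lambda(\abs{\xi_\lambda}-v)^+\leq\lambda(B+\lambda)^{-1}g.
\]
As $\lambda\to\infty$, the right sides of these two estimates converge in $L^p$ to $v$ and $g$, respectively. In particular, $(\xi_\lambda)_{\lambda\geq1}$ is bounded in the reflexive space $D(A)$. Let $\xi$ be a weak limit along a sequence $\lambda\to\infty$. Both estimates pass to the limit because $\{(\zeta,f):\abs\zeta\leq f\}$ is weakly closed.

Under the additional assumptions $F$ preserves $L^p_+$, so $\xi_\lambda\geq0$ and $\xi\geq0$.
\end{proof}

For the next two lemmas fix an ideal $D$ of $D(B)$. Let $V\geq0$ be bounded and measurable, and let $T=B+V$. Then $D(T)=D(B)$. By the Trotter product formula, $e^{-tT}$ decreases as $V$ increases, and
\begin{equation}\label{trotter}
e^{-t\norm V_\infty}e^{-tB}\leq e^{-tT}\leq e^{-tB}.
\end{equation}
A real function $h\in L^q$ is called a \emph{$T$-subsolution} if $\pair{h,Tv}\leq0$ for all $v\in D_+$. Part (b) of the following lemma is an abstract form of the Brezis--Kato inequality \cite{Kat72,Bre84}.

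\begin{lemma}\label{subsol}
Let $h$ be a $T$-subsolution, $R_t=(1+tT)^{-1}$ for $t>0$, and $\epsilon_t=\norm{h-R_t^*h}_q$.
\begin{itemize}
\item[(a)] If $v\in D_+$ and $\phi\in L^p$ with $0\leq\phi\leq v$, then
\[
\pair{h,Tv}-\epsilon_t\norm{Bv}\leq t^{-1}\pair{h,\phi-R_t\phi}\leq\epsilon_t\norm{Bv}.
\]
\item[(b)] $h^+$ is a $T$-subsolution.
\item[(c)] $(h-R_t^*h)^+$ is a $(T+t^{-1})$-subsolution.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The generator $1+tT$ is dominated by $1+tB$. Lemma \ref{obstacle} for this pair gives $\psi\in D(B)$ with $0\leq\psi\leq v$ such that $e=\phi-(1+tT)\psi$ satisfies
\[
\abs e\leq(\phi-v-tBv)^+\leq t\abs{Bv}.
\]
As $\phi-R_t\phi=tT\psi+(1-R_t)e$, we have
\[
t^{-1}\pair{h,\phi-R_t\phi}=\pair{h,T\psi}+t^{-1}\pair{h-R_t^*h,e}.
\]
The last term is at most $\epsilon_t\norm{Bv}$ in absolute value. Since $D$ is an ideal, $\psi$ and $v-\psi$ lie in $D_+$. Hence $\pair{h,Tv}\leq\pair{h,T\psi}\leq0$.

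(b) Let $v\in D_+$ and $\phi=1_{\{h>0\}}v$. Then $\pair{h^+,v}=\pair{h,\phi}$ and $\pair{h^+,R_tv}\geq\pair{h,R_t\phi}$. By (a),
\[
\pair{h^+,R_tTv}=t^{-1}\pair{h^+,v-R_tv}\leq\epsilon_t\norm{Bv}.
\]
By reflexivity the adjoint semigroup is strongly continuous, so $\epsilon_t\to0$ as $t\to0$. This gives $\pair{h^+,Tv}\leq0$.

(c) For $v\in D_+$ we have
\begin{equation}\label{shift}
\pair{h-R_t^*h,(T+t^{-1})v}=\pair{h,Tv}\leq0.
\end{equation}
Now apply (b) with the potential $V+t^{-1}$.
\end{proof}

The third lemma turns a nonnegative subsolution into a solution for a dominated generator. The semigroup constructed in it is an absorption semigroup in the sense of Voigt \cite{Voi86}.

\begin{lemma}\label{absorb}
Suppose that there is a $B$-subsolution $h\geq0$ with $h\neq0$. Then there is a generator $A$ on $L^p$ with $0\leq e^{-tA}\leq e^{-tB}$ for which $D(A;D_+)$ is not a core. If $p=2$ and $B$ is self-adjoint, then $A$ can be taken self-adjoint.
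\end{lemma}

\begin{proof}
Let $\Lambda=\{\phi\in L^p:0\leq\phi\leq v\text{ for some }v\in D_+\}$. If the span of $\Lambda$ is not dense in $L^p$, we can take $A=B$. So assume that it is dense.

\emph{Step 1: Construction of potentials.} Put $h_0=h$ and $V_0=0$. Suppose that $V_n\geq0$ is bounded and that $h_n\geq0$ is a subsolution for $T_n=B+V_n$. Choose $t_n>0$ so small that
\[
y_n=(1+t_nT_n^*)^{-1}h_n-h_n
\]
has norm at most $2^{-n}$. With the convention $0/0=0$, set
\[
h_{n+1}=h_n+y_n^+,\qquad V_{n+1}=V_n+\frac{y_n^+}{t_nh_{n+1}}\leq V_n+\frac1{t_n}.
\]
For $v\in D_+$ the identity in \eqref{shift} gives
\[
\pair{h_{n+1},T_{n+1}v}=\pair{h_n,T_nv}+\pair{y_n^+,(T_n+t_n^{-1})v}=\pair{y_n^-,(T_n+t_n^{-1})v}.
\]
The right side is nonpositive by Lemma \ref{subsol}(c), and it is at least $\pair{y_n^-,Bv}$. Thus
\begin{equation}\label{defect}
-2^{-n}\norm{Bv}\leq\pair{h_{n+1},T_{n+1}v}\leq0.
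\end{equation}
In particular, the induction continues. The functions $h_n$ increase and converge in $L^q$ to some $u\geq h$. All $V_n$ vanish on $Z=\{u=0\}$.

The positive operators $(1+tT_n)^{-1}$ decrease in $n$. So they converge strongly to an operator $R_t$ with $0\leq R_t\leq(1+tB)^{-1}$, and their adjoints converge strongly to $R_t^*$. Apply Lemma \ref{subsol}(a) to $h_n$ and $T_n$, and let $n\to\infty$. By \eqref{defect} we obtain
\begin{equation}\label{limit}
\abs{\pair{u,\phi-R_t\phi}}\leq t\norm{u-R_t^*u}_q\norm{Bv}\qquad(0\leq\phi\leq v,\ v\in D_+).
\end{equation}

\emph{Step 2: $R_t\to1$ strongly as $t\to0$.} The $R_t$ are uniformly bounded. It therefore suffices to consider $\phi\in\Lambda$ that vanish on $Z$ or vanish outside $Z$.

Let $\phi$ vanish on $Z$, and put $\delta_t=\phi-R_t\phi$. Then $\delta_t^-\leq((1+tB)^{-1}\phi-\phi)^+\to0$ in $L^p$. By \eqref{limit} we have $\pair{u,\delta_t}\to0$, and so $\pair{u,\delta_t^+}\to0$. Since $0\leq\delta_t^+\leq\phi$ and $u>0$ on $\{\phi>0\}$, dominated convergence along subsequences gives $\delta_t^+\to0$ in $L^p$.

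Let $\phi$ vanish outside $Z$. Then
\[
0\leq\pair{h_n,(1+t_nT_n)^{-1}\phi}=\pair{h_n+y_n,\phi}\leq\pair{u,\phi}=0.
\]
Writing the resolvent as a Laplace transform and using \eqref{trotter}, we find $\pair{h_n,e^{-rB}\phi}=0$ for all $r\geq0$ and all $n$. Hence $(1+tB)^{-1}\phi$ vanishes outside $Z$ and is annihilated by every $V_n$. It follows that $R_t\phi=(1+tB)^{-1}\phi\to\phi$.

\emph{Step 3: Conclusion.} By the resolvent identity the range of $R_t$ does not depend on $t$, and by Step 2 it is dense. The Trotter--Kato theorem \cite[Theorem III.4.9]{EN00} yields a generator $A$ with $R_t=(1+tA)^{-1}$ and $e^{-tT_n}\to e^{-tA}$ strongly. Thus $0\leq e^{-tA}\leq e^{-tB}$, and $A$ is self-adjoint if $B$ is.

Let $\xi\in D(A)$ with $\abs\xi\leq v$ for some $v\in D_+$. Applying \eqref{limit} to the positive and negative parts of the real and imaginary parts of $\xi$, we get
\[
\abs{\pair{u,A\xi}}=\lim_{t\to0}t^{-1}\abs{\pair{u,\xi-R_t\xi}}\leq\lim_{t\to0}4\norm{u-R_t^*u}_q\norm{Bv}=0.
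\]
As $u\neq0$ and $A$ is surjective, $D(A;D_+)$ is not a core.
\end{proof}

We are now ready for the main result.

\begin{theorem}\label{main}
Let $1<p<\infty$, let $B$ be the generator of a positive semigroup on $L^p$, normalized as in Section \ref{background}, and let $D$ be an ideal of $D(B)$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $D$ is a positive core for $B$.
\item[(ii)] If $h\in L^q_+$ and $\pair{h,Bv}\leq0$ for all $v\in D_+$, then $h=0$.
\item[(iii)] $D(A;D_+)$ is a core for every generator $A$, on any space with modulus, that is dominated by $B$.
\item[(iv)] $D(A;D_+)$ is a core for every generator $A$ on $L^p$ with $0\leq e^{-tA}\leq e^{-tB}$.
\end{itemize}
The implication \textup{(i)}$\implies$\textup{(iii)} holds for every subspace $D$ of $D(B)$. If $p=2$ and $B$ is self-adjoint, it suffices to consider self-adjoint $A$ in \textup{(iv)}.
\end{theorem}

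\begin{proof}
(i)$\implies$(iii): Let $\xi_0\in D(A)$ and $\epsilon>0$. The function $w=B^{-1}\abs{A\xi_0}$ lies in $D(B)_+$, so there is a $v\in D_+$ with $\norm{Bw-Bv}<\epsilon$. Lemma \ref{obstacle} with $\eta=A\xi_0$ gives $\xi\in D(A)$ with $\abs\xi\leq v$ and
\[
\abs{A\xi-A\xi_0}\leq(Bw-Bv)^+.
\]
Thus $\xi\in D(A;D_+)$ and $\norm{A(\xi-\xi_0)}<\epsilon$. The ideal property was not used.

(iii)$\implies$(iv) is clear, and (iv)$\implies$(ii) is Lemma \ref{absorb}.

(ii)$\implies$(i): Every continuous linear functional on the real part of $D(B)$ has the form $\pair{h,B\,\cdot}$ with real $h\in L^q$. By the Hahn--Banach theorem it suffices to show that such a functional is nonpositive on $D(B)_+$ whenever it is nonpositive on $D_+$.

So let $h$ be a $B$-subsolution and $R_t=(1+tB)^{-1}$. By Lemma \ref{subsol}(c), $(h-R_t^*h)^+$ is a $(B+t^{-1})$-subsolution. Being nonnegative, it is also a $B$-subsolution, so it vanishes by (ii). For $w\in D(B)_+$ we conclude that
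\[
\pair{h,Bw}=\lim_{t\to0}t^{-1}\pair{h-R_t^*h,w}\leq0.\qedhere
\]
\end{proof}

\begin{corollary}\label{powers}
Let $A$ be dominated by $B$, let $0<s\leq1$, and let $D$ be a subspace of $D(B^s)$. Then $D(A^s;D_+)$ is a core for $A^s$ in each of the following cases.
\begin{itemize}
\item[(a)] $D$ is a positive core for $B^s$.
\item[(b)] $p=2$, $B$ is self-adjoint, $s\leq\frac12$, and $D$ is an ideal of $D(B^s)$ and a core for $B^s$.
\end{itemize}
\end{corollary}

\begin{proof}
As $A^s$ is dominated by $B^s$, case (a) follows from Theorem \ref{main}. In case (b), $D(B^s)$ is the form domain of $B^{2s}$, which generates a positive semigroup. For such forms, the nonnegative elements of a dense ideal are dense among the nonnegative elements of the form domain \cite[Lemma 2.2]{LSW21}. So (a) applies.
\end{proof}

\begin{remark}
\begin{itemize}
\item The case $s=\frac12$ contains \cite[Theorem 2.3]{LSW21}. There, $\a$ and $\b$ are the forms of self-adjoint operators $A$ and $B$, and $D_\a\subset D(\a)$, $D_\b\subset D(\b)$ are ideals with $(D_\b)_+\cap\abs{D(\a)}\subset\abs{D_\a}$. Let $\xi\in D(\a)$ and $\abs\xi\leq v\in(D_\b)_+$. Then $\abs\xi\in D(\b)$ by domination, hence $\abs\xi\in D_\b$, and hence $\xi\in D_\a$. So $D_\a$ contains $D(A^{1/2};(D_\b)_+)$, which is a form core as soon as $D_\b$ is.
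\item Reflexivity enters both directions of the proof. We make no claim for $p=1$.
\end{itemize}
\end{remark}

\begin{example}[Convolution semigroups]
Let $B-1$ generate a convolution semigroup of probability measures on $L^p(\IR^n)$, symmetric or not. Then $B$ commutes with mollification, and $W^{2,p}$ embeds continuously into $D(B)$ by the L\'evy--Khintchine formula. Mollifying and then cutting off shows that $C_c^\infty(\IR^n)$ is a positive core. So for \emph{every} generator $A$ dominated by $B$, the bounded, compactly supported elements of $D(A)$ form a core. For Schr\"odinger operators with singular magnetic potentials, a core of this kind was found by Leinfelder and Simader \cite{LeS81}.
\end{example}

\section{Schr\"odinger operators on weighted Riemannian manifolds}\label{mfld}

We now specialize to manifolds. We first show that smooth electric or magnetic potentials already detect the failure of the conditions in Theorem \ref{main}. We then give a surface on which these conditions fail although the Laplacian is essentially self-adjoint.

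Let $(M,g,\mu)$ be a connected weighted Riemannian manifold without boundary, and let $\Delta=d^*d\geq0$, with adjoints taken with respect to $\mu$. A \emph{regular Schr\"odinger bundle} $(E,\nabla,W)$ consists of a smooth Hermitian bundle, a metric covariant derivative and a locally integrable field $W\geq0$ of endomorphisms. We write $H_{\nabla,W}$ for the operator associated with the closure of the form $\int(\abs{\nabla\xi}^2+\pair{W\xi|\xi})\,d\mu$ on the space $\Gamma_c(M;E)$ of smooth compactly supported sections. Recall that a nonnegative symmetric operator $S$ is essentially self-adjoint if and only if $\ker(S^*+1)=\{0\}$ \cite[Theorem X.26]{RS75}.

Let $p=2$ and $B=H_{d,0}+1$, and let $D$ be the ideal of bounded, compactly supported functions in $D(B)$. By elliptic regularity and mollification, $C_c^\infty(M)_+$ is dense in $D_+$. So a real $h\in L^2$ is a $B$-subsolution exactly if $(\Delta+1)h\leq0$ in the sense of distributions. Condition (ii) of Theorem \ref{main} becomes
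\begin{equation}\label{L}\tag{L}
h\in L^2_+,\quad(\Delta+1)h\leq0\quad\implies\quad h=0.
\end{equation}
The \emph{$L^2$-positivity preserving property} states that $h\in L^2$ and $(\Delta+1)h\geq0$ imply $h\geq0$. It is equivalent to \eqref{L} by Lemma \ref{subsol}(b); see also \cite{BLV26}.

\begin{lemma}\label{smooth}
If \eqref{L} fails, there are smooth functions $V\geq0$ and $u>0$ with $u\in L^2$ and $(\Delta+V+1)u=0$.
\end{lemma}

\begin{proof}
Let $h$ violate \eqref{L}, so that $\nu=-(\Delta+1)h$ is a Radon measure. Let $(\chi_k)$ be a locally finite partition of unity in $C_c^\infty(M)$. Choose $\tilde\chi_k\in C_c^\infty(M)$ with locally finite supports such that $0\leq\tilde\chi_k\leq1$ and $\tilde\chi_k=1$ near $\supp\chi_k$.

By elliptic regularity and mollification, $\phi\mapsto-\pair{h,(\Delta+1)(\chi_k\phi)}$ is a bounded positive functional on $D(B)$. Write it as $\pair{a_k,B\phi}$ with $a_k\in L^2$. Then $a_k\geq0$ and $(\Delta+1)a_k=\chi_k\nu$. The functions $F_{k,t}=Be^{-tB}a_k$ are smooth. They are nonnegative because $\pair{F_{k,t},\phi}=\pair{a_k,Be^{-tB}\phi}\geq0$ for $\phi\in L^2_+$. Put $z_{k,t}=a_k-B^{-1}(\tilde\chi_kF_{k,t})$. Then
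\begin{equation}\label{zk}
a_k\geq z_{k,t}\geq a_k-e^{-tB}a_k\geq\int_{t/2}^tF_{k,r}\,dr\geq0.
\end{equation}
If $a_k\neq0$, the integral is a continuous, strictly positive function, since the heat kernel is strictly positive.

For $\phi\in C_c^\infty(M)$ and $\psi=B^{-1}\phi$ we have, as $t\to0$,
\[
\pair{\tilde\chi_kF_{k,t},\psi}=\pair{e^{-tB}a_k,B(\tilde\chi_k\psi)}\to\pair{a_k,B(\tilde\chi_k\psi)}=\pair{a_k,B\psi}=\pair{a_k,\phi}.
\]
So $z_{k,t}\to0$ in $L^1_\loc$, and by \eqref{zk} also in $L^2$. Choose $t_k$ with $\norm{z_{k,t_k}}\leq2^{-k}$, and set
\[
u=h+\sum_kz_{k,t_k},\qquad F=\sum_k\tilde\chi_kF_{k,t_k}.
\]
Then $u\in L^2$ and $(\Delta+1)u=-F$. As $F$ is smooth, so is $u$. If $\nu\neq0$, then $u>0$ by \eqref{zk}. If $\nu=0$, then $u=h>0$ by the strong maximum principle. Take $V=F/u$.
\end{proof}

The next lemma uses a familiar effect from homogenization: a rapidly oscillating magnetic potential acts like an electric one.

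\begin{lemma}\label{magnetic}
If \eqref{L} fails and $\dim M\geq2$, there is a smooth real one-form $\theta$ for which $\Delta_\theta=(d+i\theta)^*(d+i\theta)$ is not essentially self-adjoint on $C_c^\infty(M)$.
\end{lemma}

\begin{proof}
Take $u$ and $V$ from Lemma \ref{smooth}, and let $\epsilon=\norm u/3$. For every smooth real one-form $\theta$,
\begin{equation}\label{res}
(\Delta_\theta+1)u=(\abs\theta^2-V)u+iu^{-1}d^*(u^2\theta).
\end{equation}
We construct $\theta$ so that the last term vanishes and the first one is small in the dual of the form norm.

Choose a locally finite family $(U_k)_{k\geq1}$ of disjoint open sets that cover $M$ up to a null set, each relatively compact in a chart. Choose real $\gamma_k\in C_c^\infty(U_k)$ with $\norm{(V-\sum_k\gamma_k^2)u}\leq\epsilon$.

Fix $k$. In the coordinates on $U_k$ put $\omega=dx_1\wedge dx_2$. The contraction $\iota_{\nabla x_1}\omega$ vanishes nowhere. For $N\in\IN$ set
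\[
\alpha=\frac{\sqrt2\,\gamma_ku^2}{\abs{\iota_{\nabla x_1}\omega}},\qquad\theta_{k,N}=u^{-2}d^*\bigl(N^{-1}\sin(Nx_1)\,\alpha\,\omega\bigr).
\]
Then $d^*(u^2\theta_{k,N})=0$. From $d^*(f\omega)=fd^*\omega-\iota_{\nabla f}\omega$ we get, uniformly on $U_k$,
\[
\abs{\theta_{k,N}}^2=\gamma_k^2+\gamma_k^2\cos(2Nx_1)+O(1/N).
\]
Thus $(\abs{\theta_{k,N}}^2-\gamma_k^2)u$ is supported in $\supp\gamma_k$ and tends to $0$ weakly in $L^2$. By Rellich's theorem it tends to $0$ in the dual of $W^{1,2}(U_k)$. Since the $\theta_{k,N}$ are uniformly bounded, we can fix $N$ such that $\theta_k=\theta_{k,N}$ satisfies
\[
\Bigl|\int(\abs{\theta_k}^2-\gamma_k^2)u\bar\phi\,d\mu\Bigr|\leq2^{-k}\epsilon\Bigl(\int_{U_k}\bigl(\abs\phi^2+\abs{d\phi+i\theta_k\phi}^2\bigr)\,d\mu\Bigr)^{1/2}
\]
for all $\phi\in C_c^\infty(M)$.

Let $\theta=\sum_k\theta_k$. By \eqref{res}, the distribution $(\Delta_\theta+1)u$ has norm at most $2\epsilon$ with respect to the form norm of $\Delta_\theta+1$ on $C_c^\infty(M)$. The Riesz representation theorem gives $z\in L^2$ with $\norm z\leq2\epsilon$ and $(\Delta_\theta+1)z=(\Delta_\theta+1)u$. Hence $u-z$ is a nonzero $L^2$-solution of $(\Delta_\theta+1)f=0$.
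\end{proof}

\begin{theorem}\label{manifolds}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] $M$ has the $L^2$-positivity preserving property.
\item[(ii)] $C_c^\infty(M)$ is a positive core for $B$.
\item[(iii)] For every regular Schr\"odinger bundle, the bounded, compactly supported sections in $D(H_{\nabla,W})$ form a core for $H_{\nabla,W}$.
\item[(iv)] For every regular Schr\"odinger bundle with $W\in L^2_\loc$, the operator $\nabla^*\nabla+W$ is essentially self-adjoint on $\Gamma_c(M;E)$.
\item[(v)] $\Delta+V$ is essentially self-adjoint on $C_c^\infty(M)$ for all smooth $V\geq0$.
\end{itemize}
If $\dim M\geq2$, they are also equivalent to the following.
\begin{itemize}
\item[(vi)] $\Delta_\theta$ is essentially self-adjoint on $C_c^\infty(M)$ for all smooth real one-forms $\theta$.
\end{itemize}
\end{theorem}

\begin{proof}
Assertions (i) and (ii) are equivalent by Theorem \ref{main}.

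(ii)$\implies$(iii): By (ii), $\Delta$ is essentially self-adjoint, so the scalar Dirichlet and Neumann forms agree. By \cite[Theorem 3.8]{LSW21} they then agree on the bundle, and the Neumann form on the bundle is dominated by the scalar one \cite[Proposition 3.7]{LSW21}. So $H_{\nabla,W}+1$ is dominated by $B$, and Theorem \ref{main} applies.

(iii)$\implies$(iv): Let $\xi\in D(H_{\nabla,W})$ be bounded with compact support. Then $W\xi\in L^2$, hence $\nabla^*\nabla\xi\in L^2$, and $\xi$ is of class $W^{2,2}$. Mollification in charts gives smooth sections, supported in a fixed compact set, that converge to $\xi$ in $W^{2,2}$ and boundedly almost everywhere. They converge in the graph norm.

Clearly (iv) implies (v) and (vi). By Lemmas \ref{smooth} and \ref{magnetic}, each of these implies \eqref{L}.
\end{proof}

\begin{remark}
The implication (i)$\implies$(iv) is known and goes back to \cite{Kat72,BMS02}. The point of the theorem is that (v) and (vi) imply (i).
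\end{remark}

The Laplacian alone does not detect these properties.

\begin{theorem}\label{surface}
There is a smooth Riemannian metric of finite area on $\IR^2$ for which $\Delta$ is essentially self-adjoint on $C_c^\infty(\IR^2)$, while all assertions of Theorem \ref{manifolds} fail.
\end{theorem}

\begin{proof}
Let $g_0$ be the round metric on $S^2$, with distance $\rho$, area measure $\sigma$ and Laplacian $\Delta_0$. The Green kernel $G$ of $\Delta_0+1$ is symmetric and satisfies $\int G(x,y)\,d\sigma(x)=1$. Moreover, for some $c\geq1$,
\[
c^{-1}\Bigl(1+\log^+\frac1{\rho(x,y)}\Bigr)\leq G(x,y)\leq c\Bigl(1+\log^+\frac1{\rho(x,y)}\Bigr).
\]
We write $Gf=\int G(\cdot,y)f(y)\,d\sigma(y)$. As $\sup_y\norm{G(\cdot,y)}_2<\infty$, this operator maps $L^1(\sigma)$ into $L^2(\sigma)$.

\emph{Step 1: The metric.} Fix $o\in S^2$ and put $M=S^2\setminus\{o\}$. For $n\geq1$ choose $o_n$ with $\rho(o_n,o)=\exp(-4^n)$. Let $D_n$ be the disc about $o_n$ of radius $r_n=\exp(-4c^28^n)$. Since $r_n\leq\rho(o_n,o)/2$, all $x\in D_n$ satisfy
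\begin{equation}\label{disc}
c^{-1}4^n\leq G(x,o)\leq2c\,4^n\leq2^{-n-1}G(x,o_n).
\end{equation}
Choose $w_n\in C_c^\infty(D_n)$ with $\int w_n\,d\sigma=16^{-n}$ and $0\leq w_n\leq C16^{-n}r_n^{-2}$, where $C$ does not depend on $n$. Then
\[
Gw_n\leq C'16^{-n}\bigl(1+\log(1/r_n)\bigr)\leq C''2^{-n}.
\]
The function $w=\sum_nw_n$ is smooth on $M$. By the last estimate and \eqref{disc},
\begin{equation}\label{w}
\int w\,d\sigma<\infty,\qquad\sup Gw<\infty,\qquad\int G(\cdot,o)^2w\,d\sigma=\infty.
\end{equation}
Equip $M$ with $g=(1+w)g_0$. Its area measure is $(1+w)\sigma$, and $\Delta=(1+w)^{-1}\Delta_0$.

\emph{Step 2: \eqref{L} fails.} Let
\[
k=G(\cdot,o)-\sum_{n\geq1}2^{-n-1}G(\cdot,o_n)\in L^2(\sigma).
\]
Then $(\Delta_0+1)k\leq0$ on $M$ and $\int k\,d\sigma=\frac12$. So $h=k^+$ is nonzero, and $(\Delta_0+1)h\leq0$ on $M$ by Lemma \ref{subsol}(b) for the metric $g_0$. By \eqref{disc}, $h$ vanishes on every $D_n$, that is, $wh=0$. Hence $h\in L^2(M,g)$ and $(\Delta+1)h\leq0$.

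\emph{Step 3: $\Delta$ is essentially self-adjoint.} Let $u\in L^2((1+w)\sigma)$ solve $(\Delta_0+1+w)u=0$ on $M$. By \eqref{w} we have $wu\in L^1(\sigma)$, so $u+G(wu)\in L^2(\sigma)$. Applying $\Delta_0+1$ to this function gives a distribution in $W^{-2,2}(S^2)$ that is supported in $\{o\}$. In dimension two such a distribution is a multiple of $\delta_o$. Thus, for some $\kappa\in\IC$,
\[
u+G(wu)=\kappa\,G(\cdot,o).
\]
By the Schur test and \eqref{w}, the operator $Kf=G(wf)$ is bounded on $L^2(w\sigma)$. So the left side lies in $L^2(w\sigma)$. The function $G(\cdot,o)$ does not, and therefore $\kappa=0$.

The operator $K$ is nonnegative in the sense of quadratic forms. This is clear on functions with compact support in $M$, and follows in general by density. So $u+Ku=0$ forces $wu=0$, and then $u=-G(wu)=0$.
\end{proof}

\section{Magnetic Schr\"odinger operators on graphs}\label{graphs}

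Two explicit graphs will show that the ranges of $s$ in Corollary \ref{powers} cannot be enlarged.

Let $(X,b,m)$ be a locally finite weighted graph, with symmetric edge weight $b$ and vertex measure $m$. Let $\Phi$ be a unitary connection on the trivial line bundle, that is, $\abs{\Phi_{x,y}}=1$ and $\Phi_{y,x}=\Phi_{x,y}^{-1}$. The formal magnetic Laplacian is
\[
\tilde L_\Phi f(x)=\frac1{m(x)}\sum_yb(x,y)\bigl(f(x)-\Phi_{x,y}f(y)\bigr).
\]
We denote by $L_\Phi$ the Friedrichs extension in $\ell^2(X,m)$ of its restriction to the space $C_c(X)$ of finitely supported functions. The index is dropped if $\Phi=1$. For the operators below, $C_c(X)$ is an ideal of $D(B^s)$ and $D(A^s;C_c(X)_+)=C_c(X)$.

Inoue, Ku, Masamune and Wojciechowski \cite{IKMW24} showed that the Laplacian of a graph can be made essentially self-adjoint by adding vertices. In our first example the added vertices have this effect on the Laplacian, but a magnetic field makes the solution nearly vanish on them.

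\begin{theorem}\label{triangles}
There are a connected weighted graph, in which each vertex has at most four neighbors, and a connection $\Phi$ with values $\pm1$ such that the following hold for $B=L+1$ and $A=L_\Phi+1$.
\begin{itemize}
\item[(a)] $C_c(X)$ is a core for $B$, and hence for $B^s$ for all $0<s\leq1$.
\item[(b)] $A$ is dominated by $B$.
\item[(c)] $C_c(X)$ is not a core for $A^s$ for any $s>\frac12$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X=\{x_n,y_n:n\geq0\}$ be the chain of triangles with
\[
b(x_n,x_{n+1})=2^n,\quad b(y_n,x_n)=b(y_n,x_{n+1})=1,\quad m(x_n)=2^{-n^2},\quad m(y_n)=1.
\]
For $\tau=\pm1$ let $\Phi^\tau$ equal $\tau$ on the edges $\{y_n,x_{n+1}\}$ and $1$ on all other edges. The connection in the theorem is $\Phi=\Phi^{-1}$, the one with $\tau=-1$.

We solve $(\tilde L_{\Phi^\tau}+1)k=0$, writing $k_n=k(x_n)$. The equation at $y_n$ says that
\[
k(y_n)=\tfrac13(k_n+\tau k_{n+1}).
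\]
Inserting this into the equations at $x_0,\dots,x_n$ and summing gives the equivalent system
\[
\Bigl(2^n+\frac\tau3\Bigr)(k_{n+1}-k_n)=\sum_{j=0}^n\gamma_jk_j\qquad(n\geq0),
\]
where $\gamma_0=1+\frac13(2-\tau)$ and $\gamma_j=2^{-j^2}+\frac23(2-\tau)$ for $j\geq1$. So the space of solutions is one-dimensional. Normalize $k_0=1$. As $0<\gamma_j\leq3$, induction gives
\[
0<k_{n+1}-k_n\leq6(n+1)2^{-n}k_n.
\]
Hence $(k_n)$ is increasing and bounded.

(a) For $\tau=1$ we have $k(y_n)\geq\frac23$, so $k\notin\ell^2(X,m)$. Thus $\tilde L$ is essentially self-adjoint on $C_c(X)$.

(b) By (a), the scalar Dirichlet and Neumann forms agree. By \cite[Theorem 4.8]{LSW21} the magnetic ones agree too, and the magnetic Neumann form is dominated by the scalar one \cite[Proposition 4.6]{LSW21}.

(c) For $\tau=-1$ we have $\abs{k(y_n)}\leq C(n+1)2^{-n}$. Let $0\leq r<\frac12$. The spectral theorem and H\"older's inequality give $\norm{A^rf}\leq\norm f^{1-2r}\norm{A^{1/2}f}^{2r}$. For the indicator functions of the vertices this yields
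\[
\norm{A^r\delta_{y_n}}\leq3^r,\qquad\norm{A^r\delta_{x_n}}\leq2^{-n^2(1/2-r)}\,2^{(n+3)r}.
\]
So $k=\sum_zk(z)\delta_z$ converges absolutely in $D(A^r)$.

Now let $\frac12<s\leq1$. Then $A^{1-s}k\neq0$, and $\pair{A^{1-s}k,A^s\phi}=\pair{k,A\phi}=0$ for all $\phi\in C_c(X)$. Hence $C_c(X)$ is not a core for $A^s$. For $s>1$, a core for $A^s$ would be a core for $A$.
\end{proof}

\begin{remark}
The solution $k$ lies in no $\ell^q(X,m)$, $1<q<\infty$, if $\tau=1$, and in all of them if $\tau=-1$. So for every $1<p<\infty$, the space $C_c(X)$ is a core for the $\ell^p$-generator of $(e^{-tB})$ but not for that of $(e^{-tA})$. Thus the word ``positive'' cannot be omitted from Theorem \ref{main}(i) for any $p$.
\end{remark}

The second example is a Jacobi matrix. It is related to measures with a finite index of determinacy in the moment problem; see \cite{BD95}.

\begin{theorem}\label{highpowers}
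Let $X=\IN_0$ with $m=1$ and with edges $b(n,n+1)=1$, and let $B=L+1$. Then $C_c(X)$ is a positive core for $B^s$ for all $s>0$. There is a potential $V\geq0$ such that $A=B+V$ is dominated by $B$ and $C_c(X)$ is not a core for $A^s$ for any $s>1$.
\end{theorem}

\begin{proof}
The first claim holds because $B$ is bounded. For any $V\geq0$, the operator $A=B+V$ is self-adjoint on $D(V)$, and it is dominated by $B$ by the Trotter product formula.

Define $h$ and $V$ together by $h_0=1$ and
\[
V_n=(2^nh_n)^n,\qquad h_1=(2+V_0)h_0,\qquad h_{n+1}=(3+V_n)h_n-h_{n-1}\quad(n\geq1).
\]
Then $h$ is increasing, $V\geq1$, and $(\tilde L+1+V)h=0$.

Let $0<r\leq1$. For $n\geq1/r$ we have $V_n^{-r}h_n\leq2^{-n}$, so $V^{-r}h\in\ell^2$. Since $D(A)=D(V)$, the Heinz inequality gives $\norm{V^rf}\leq C\norm{A^rf}$ on $D(A^r)$. Therefore
\[
\xi\mapsto\sum_nh_n(A\xi)(n)
\]
is a bounded functional on $D(A^{1+r})$. It vanishes on $C_c(X)$ and takes the value $1$ at $A^{-1}\delta_0\in D(A^2)$. This proves the claim for $1<s\leq2$. For $s>2$, a core for $A^s$ would be a core for $A^2$.
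\end{proof}

\end{document}
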